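\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ot}{\otimes}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf ON R-MATRIX ALGEBRAS OF RANK THREE,\\
JORDAN-WIGNER STRINGS AND EQUIANGULAR LINES}\\[10mm]
{\bf ABSTRACT}
\end{center}

Oscillator algebras defined by a Hermitian Hecke R-matrix with parameter
$q>1$ are studied for an arbitrary number $n$ of modes. We consider
those whose Fock space ends in a single three-particle state, and prove
that there are only two possibilities. Either $n\le q+q^{-1}+1$ and one
mode is attached to the others by a Jordan-Wigner string, or
$n=q^2+1+q^{-2}$. All algebras of the first kind are listed, so the
classification is complete unless $q^2+q^{-2}$ is an integer. Algebras of
the second kind are constructed from systems of $n^2$ equiangular lines
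in $\mathbb C^n$ (SIC-POVMs). They have no Jordan-Wigner decomposition.
An example with seven modes and $q=1+\sqrt2$ is given in closed form.

\bigskip\bigskip

A Hermitian solution of the Yang-Baxter and Hecke equations defines a
system of deformed oscillators with a positive Fock space. The familiar
examples can also be produced from ordinary oscillators, by ordering the
modes and dressing each one with a string that counts the particles in
the preceding ones. One would like to know how much of the first
construction is covered by the second, and what lies outside it.

Following the two-mode analysis of Van der Jeugt \cite{vdJ}, Meljanac,
Milekovi\'c and Perica \cite{MMP} gave four classes of solutions,
(i)--(iv), for any number of modes. In (i) and (ii) the braid matrix is a
scalar, while (iii) and (iv) come from generalized Jordan-Wigner
transformations. They discussed completeness only for $n=2$, and raised
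the possibility of further multimode algebras without number operators.

More solutions are known. Gurevich \cite{Gur} described the Hecke
symmetries of rank two, for which the Fock space ends in a single
two-particle state, and obtained higher ranks by gluing (see also
\cite{MM}). The Hermitian solutions of rank two are classified in
\cite{BDV}, as unitary fiber functors of $SU_q(2)$. For $SU_q(N)$,
Neshveyev and Yamashita \cite{NY} classified the unitary fiber functors
under the restriction $n=N$. Solutions with $q=1$ are classified up to
equivalence of their symmetric group representations in \cite{LPW}, and
the unitary case $|q|=1$ is studied in \cite{Lec,GR}. For real $q$ and
general $n$, Bytsko \cite{Byt} found trace criteria and bounds, as well
as new examples with $n=3$.

In this paper we treat rank three with no restriction on $n$. We describe
two classes, numbered (v) and (vi) to continue the list of \cite{MMP}.
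Class (v) is a twisted form of the known gluing. Class (vi), built from
equiangular lines, is to our knowledge new. We then prove that every
solution of rank three outside class (v) has $n=q^2+1+q^{-2}$, the
relation obeyed by class (vi).

Let $V=\mathbb C^n$. In terms of $T=p'\hat R$ and $\kappa=p'/p$, the
algebra of \cite{MMP} reads
\begin{equation}
a_ja_i=\kappa^{-1}\sum_{k,l}T_{ij,kl}\,a_la_k,\qquad
a_ia_j^+=\delta_{ij}+\sum_{k,l}T_{ik,jl}\,a_k^+a_l .
\end{equation}
Here $T=T^+$ acts on $V\ot V$, obeys the braid relation, and satisfies
$(T-\kappa)(T+1)=0$. We take $\kappa=q^{\pm2}$ with $q>1$ and put
$$
Q=q+q^{-1},\qquad D=Q^2-1,\qquad e=\kappa^{-1/2}(1+T).
$$
Let $e_i$ denote $e$ acting on the factors $i,i+1$ of $V^{\ot k}$. The
conditions on $T$ become

\medskip
(A) the Yang-Baxter equation
$$ e_1e_2e_1-e_1=e_2e_1e_2-e_2=:Y, $$

(B) the Hecke and hermiticity conditions
$$ e^2=Qe,\qquad e^+=e. $$
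Given (B), condition (A) is the braid relation for $\varepsilon-e$, with
either choice $\varepsilon=q^{\pm1}$. The Gram matrix of the
$k$-particle states is $\sum_{\pi\in S_k}T_\pi$ \cite{BS}. This is the
Hecke symmetrizer, a positive multiple of the projector onto
$$ \cF_k=\{\Psi\in V^{\ot k}:\ e_i\Psi=Q\Psi \text{ for all } i\}, $$
so $\cF_k$ is the $k$-particle space. Since $e_1Y=e_2Y=QY$, the
Hermitian operator $Y$ is $QD$ times the projector onto $\cF_3$. A
solution has {\it rank three} if $\dim\cF_3=1$ and $\cF_4=0$. For $q>1$
the only such solutions in \cite{MMP} are three fermionic modes of class
(iii).

\medskip\noindent
{\bf Theorem.} {\it Let $q>1$. A solution of rank three has $1,n,n,1$
states with $0,1,2,3$ particles, and exactly one of the following holds.

{\rm (I)} $3\le n\le Q+1$, and $e$ belongs to class {\rm (v)} below.
Every $n$ in this range occurs.

{\rm (II)} $n=Q^2-1$, and both partial traces of $e$ equal $Q\cdot 1$.

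\noindent Case {\rm (II)} occurs, as class {\rm (vi)}, for every $n>3$
such that $r^2+r+1\equiv0 \pmod n$ is solvable and $\mathbb C^n$
contains a Weyl-Heisenberg SIC fiducial vector.}

\medskip
We first construct the two classes.

\medskip
{\bf (v)} Let $z$ be a unit vector and $V'=z^\perp$. Choose an operator
$e'$ on $V'\ot V'$ obeying (B), a unitary $S$ on $V'$, and numbers
$\varepsilon=q^{\pm1}$, $\eta\in\{0,Q\}$. Let $e=e'$ on $V'\ot V'$, and
for $x\in V'$ let
\begin{equation}\label{JW}
\begin{gathered}
e(x\ot z)=\varepsilon\,x\ot z-z\ot Sx,\qquad
e(z\ot Sx)=\varepsilon^{-1}z\ot Sx-x\ot z,\\
e(z\ot z)=\eta\,z\ot z .
\end{gathered}
\end{equation}
This attaches a fermionic ($\eta=0$) or bosonic ($\eta=Q$) mode by a
Jordan-Wigner string. Repeating the step with diagonal sign matrices $S$
gives class (iii).

The operator (\ref{JW}) obeys (B). It obeys (A) if and only if $e'$ does
and $S\ot S$ commutes with $e'$. To see this, put $H=\varepsilon-e$ and
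$\Delta=H_1H_2H_1-H_2H_1H_2$. Since $H(x\ot z)=z\ot Sx$, the two
conditions say that $\Delta$ vanishes on $V'^{\ot3}$ and on
$V'\ot V'\ot z$. It always vanishes on $V\ot z\ot z$. These subspaces
generate $V^{\ot3}$ under $H_1,H_2$. Finally, $\ker\Delta$ is invariant,
because (B) gives $\Delta H_1=(\varepsilon-\varepsilon^{-1}-H_2)\Delta$
and the same with $1\leftrightarrow2$.

Class (v) consists of the operators (\ref{JW}) with $\eta=0$ and
$e'=|\phi\rangle\langle\phi|$, where $\phi=\sum\Phi_{ij}|i,j\rangle$ and
the $(n-1)\times(n-1)$ matrix $\Phi$ satisfies
\begin{equation}\label{Phi}
\Tr\Phi^+\Phi=Q,\qquad \bar\Phi\Phi\ \text{ is unitary},\qquad
S\Phi S^T\in\mathbb C\,\Phi .
\end{equation}
The first condition is (B) for $e'$, and the third says that $S\ot S$
commutes with $e'$. The second is equivalent to $e'_1e'_2e'_1=e'_1$, and
also to $e'_2e'_1e'_2=e'_2$. Thus it says that $e'$ obeys (A) and has
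$\cF'_3=0$.

These solutions have rank three. The operator $e$ conserves the number
of factors $z$. By (\ref{JW}), a vector of $\cF_k$ is determined by its
components with all factors $z$ on the right. Those components lie in
$\cF'_k\oplus(\cF'_{k-1}\ot z)$, so $\cF_4=0$ and $\dim\cF_3\le1$. Also
$$\langle\phi\ot z|Y|\phi\ot z\rangle=Q^2\varepsilon^2\ne0,$$
so $\cF_3$ contains a nonzero vector with one factor $z$. This last
computation does not use the unitarity of $\bar\Phi\Phi$. Hence,
conversely, any solution of rank three of the form (\ref{JW}), with
$\eta=0$ and $e'=|\phi\rangle\langle\phi|$, has $\cF'_3=0$ and satisfies
(\ref{Phi}).

Since $|\det\Phi|=1$, the inequality of arithmetic and geometric means
gives $n-1\le Q$. The value $n=2$ would force $Q=1$. For $3\le n\le Q+1$
take $S=1$ and $\Phi$ antidiagonal with entries $b,1,\dots,1,b^{-1}$,
where $b>0$ and $b^2+b^{-2}=Q-n+3$.

\medskip
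{\bf (vi)} Let $n>3$ and $r^2+r+1\equiv0\pmod n$, and label the modes by
$\mathbb Z_n$. For a unit vector $\psi\in\mathbb C^n$ define
\begin{equation}\label{SICR}
e_{ij,kl}=Q\;\psi(j-ri)\,\overline{\psi(l-rk)}\;\delta_{i+rj,\;k+rl}.
\end{equation}
Put $\zeta=\exp(2\pi\mathrm i/n)$ and $\psi_{lm}(y)=\zeta^{ly}\psi(y+m)$.
We claim that (\ref{SICR}) is a solution if and only if
\begin{equation}\label{SIC}
Q^2=n+1,\qquad |\langle\psi|\psi_{lm}\rangle|^2=\frac1{n+1}
\quad\text{for }(l,m)\ne(0,0).
\end{equation}
The second condition says that the $n^2$ vectors $\psi_{lm}$ span
equiangular lines. It is the definition of a SIC fiducial
\cite{Zau,RBSC}. A precedent for building Hecke generators from Weyl
operators is the quaternionic braid representation of Goldschmidt and
Jones \cite{Row}, which has $Q^2=3$.

The substitution $(i,j)\mapsto(i+rj,\,j-ri)$ has determinant $1+r^2=-r$,
a unit of $\mathbb Z_n$. In the new coordinates
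$e=Q\,(1\ot|\psi\rangle\langle\psi|)$, which proves (B). The step
$(i,j)\to(i+1,j-r^2)$ fixes the first coordinate and raises the second
by one.

On triples $(i,j,k)$ use the coordinates
$$ y=j-ri,\qquad m=(k-rj)-y,\qquad u=i-y. $$
The step $(1,-r^2,0)$ raises $y$ by one and fixes $u,m$. The step
$(0,1,-r^2)$ raises $y$ by one, lowers $u$ by one and fixes $m$. The
operators $e_1$ and $e_2$ act along these two directions, with amplitudes
$\psi(y)$ and $\psi(y+m)$. Decompose $V^{\ot3}$ into $n^2$ blocks
labelled by $(l,m)$, each consisting of the functions
$\zeta^{lu}\chi(y)$ supported at the given $m$. On such a block
$$
e_1=Q|\psi\rangle\langle\psi|,\qquad
e_2=Q|\psi_{lm}\rangle\langle\psi_{lm}| ,
$$
and (A) becomes
$(Q^2|\langle\psi|\psi_{lm}\rangle|^2-1)(e_1-e_2)=0$. So (\ref{SIC})
implies (A).

Conversely, (A) implies that each squared overlap is $1$ or $Q^{-2}$.
The value $1$ is excluded for $(l,m)\neq(0,0)$, since an eigenvector of
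one Weyl operator has zero expectation in any Weyl operator that does not
commute with it. The sum rule
$\sum_{l,m}|\langle\psi|\psi_{lm}\rangle|^2=n$ then gives $Q^2=n+1$.
This proves the claim.

Under (\ref{SIC}), $Y$ vanishes except on the block $(0,0)$. As
$m=r(i+rj+r^2k)$, the space $\cF_3$ is spanned by
\begin{equation}\label{omega}
\omega=n^{-1/2}\sum_{i+rj+r^2k=0}\psi(j-ri)\,|i,j,k\rangle .
\end{equation}
On the support of this sum $j-ri=k-rj$, so $\omega$ is invariant under
cyclic permutation of the factors. Its one-site density matrix is $1/n$.
Therefore
$\langle\omega\ot x|x'\ot\omega\rangle=\langle x|x'\rangle/n$, and
$\cF_4=(\omega\ot V)\cap(V\ot\omega)=0$. Thus (\ref{SICR}) has rank
three and $n=Q^2-1$.

The first example has $n=7$, $r=2$ and $q=1+\sqrt2$. We use the fiducial
of Appleby \cite{App},
$$
\psi=\nu^{-1/2}(b,v,v,\bar v,v,\bar v,\bar v),\qquad
b=\sqrt{2q},\quad |v|=1,\quad h:=v+\bar v=-\sqrt q,
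$$
with $\nu=2q+6$. It can be checked by hand. By Fourier transformation in
$l$, the overlap condition in (\ref{SIC}) takes the known form
$$
\Gamma(k,m):=\sum_y\psi(y)\overline{\psi(y+k)}\,\overline{\psi(y+m)}\,
\psi(y+k+m)=\frac{\delta_{k0}+\delta_{m0}}{8}.
$$
We have $\Gamma(k,m)=\Gamma(m,k)=\Gamma(2k,2m)=\overline{\Gamma(-k,m)}$,
so four values suffice. Using $q^2=2q+1$, $bh=-q-1$ and
$\nu^2=8(4q+5)$, we find
\begin{align*}
\nu^2\Gamma(0,0)&=b^4+6=\nu^2/4, &
\nu^2\Gamma(1,1)&=b^2+bh+h^4-3h^2=0,\\
\nu^2\Gamma(0,1)&=2b^2+5=\nu^2/8, &
\nu^2\Gamma(1,2)&=bh(h^2-2)+h^2-1=0 .
\end{align*}
The congruence for $r$ is also solvable for $n=13,19,21,31,37,39,43$,
where exact fiducials are known \cite{App,SG,ACFW}. Zauner's conjecture
\cite{Zau} asserts that fiducials exist for every $n$; see \cite{AFK,RW}
for recent work on it. We do not assume it.

\medskip
We now prove the classification. Let $e$ be any solution of rank three.
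The {\it mirror image} of a statement is obtained by reversing the order
of all tensor factors, which preserves (A), (B) and the rank. The
alternative in the theorem was suggested by the Nevo-Zimmer theorem on
actions of Lie groups of higher rank \cite{NZ}, but the proof uses only
linear algebra.

\medskip
{\bf (a)} {\it The filled state.} Write $Y=|\Omega\rangle\langle\Omega|$,
with $\|\Omega\|^2=QD$. On $V^{\ot4}$ let $Y_1=Y\ot1$, $Y_2=1\ot Y$ and
$$ N=Y_1e_3Y_1-Q^2Y_1=Q(e_1e_2e_3-e_3-Q)Y_1 . $$
The first form gives $e_1N=e_2N=QN$. The second form and (A) give
$e_3N=QN$. As $\cF_4=0$, we get $N=0$. Consequently
\begin{equation}\label{YYY}
Y_1Y_2Y_1=Q^2Y_1e_3Y_1-QY_1^2=Q^2Y_1 .
\end{equation}
Put $\rho=Q^{-1}\Tr_{23}Y$ and $\rho'=Q^{-1}\Tr_{12}Y$. Both are positive
and have trace $D$. The equation $N=0$ and its mirror image say that
\begin{equation}\label{markov}
\Tr_1\big((\rho'\ot1)e\big)=\Tr_2\big((1\ot\rho)e\big)=Q\cdot1 .
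\end{equation}
Inserting the two expressions for $Y$ and using $Qe^2-De=e$, we obtain
\begin{equation}\label{efromY}
e=\Tr_1\big((\rho'\ot1\ot1)Y\big)=\Tr_3\big((1\ot1\ot\rho)Y\big).
\end{equation}

Introduce the $n^2\times n$ matrices $C_{(jk),i}=\Omega_{jki}$ and
$C'_{(jk),i}=\Omega_{ijk}$, and define $K$ by $C'^+C=QK^T$. Equation
(\ref{YYY}) says that $K$ is unitary, so $C$ and $C'$ are injective.
Moreover
$$
C^+C=Q\rho'^T,\qquad C'^+C'=Q\rho^T,\qquad
e=C\rho^TC^+=C'\rho'^TC'^+ .
$$
Hence $\rho$ and $\rho'$ are invertible, and $e$, $C$, $C'$ have the same
range. In particular $\dim\cF_2=n$. From $e^2=Qe$ we get
$\rho'=\rho^{-1}$, and from $eC=QC$ we get $C=C'(K\rho^{-1})^T$.
Substitution in $C^+C$ shows that $K$ commutes with $\rho$.

Choose a common orthonormal eigenbasis, with eigenvalues $\lambda_i$ for
$\rho$ and $\gamma_i$ for $K$. Then
\begin{equation}\label{cyc}
\Omega_{jki}=\gamma_i\lambda_i^{-1}\Omega_{ijk}.
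\end{equation}
Applying this three times shows that $\Omega_{ijk}=0$ unless
$\lambda_i\lambda_j\lambda_k=\gamma_i\gamma_j\gamma_k=1$. By
(\ref{efromY}), $e$ commutes with $\rho\ot\rho$ and with $K\ot K$.

If $\rho$ is scalar, then $\rho=1$, because $\Tr\rho=\Tr\rho^{-1}$. Thus
$n=D$, and (\ref{markov}) gives case (II). It remains to show that $e$
belongs to class (v) whenever $\rho$ is not scalar.

\medskip
{\bf (b)} {\it Trace identities.} Let $\cA$ be the algebra of operators
on $V$ that commute with $\rho$ and $K$. All operators $X,X',Z$ below
belong to $\cA$. The maps
$$F(X)=\Tr_2\big(e(1\ot X)\big),\qquad G(X)=\Tr_1\big(e(X\ot1)\big)$$
preserve $\cA$ and positivity. They satisfy
\begin{equation}\label{Fid}
\begin{gathered}
\Tr\big(\rho^{-1}F(X)\big)=Q\Tr X,\\
\Tr\big(\rho^{-1}F(X)F(X')\big)=\Tr X\,\Tr X'+\Tr(\rho^{-1}XX'),
\end{gathered}
\end{equation}
and the mirror images, in which $F,\rho^{-1}$ become $G,\rho$. The first
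line follows from (\ref{markov}). For the second, multiply
$Y=e_1e_2e_1-e_1$ by $C^+\ot1$ on the left and by $C\ot1$ on the right:
$$
(C^+\ot1)\,e_2\,(C\ot1)=\rho^{-1}\ot1+|\delta\rangle\langle\delta|,
\qquad \delta=\sum_k\lambda_k^{-1}|k,k\rangle .
$$
This is Kuperberg's square relation \cite{Kup}. Take its trace against
$(\rho X)^T\ot X'$. The right side gives the right side of (\ref{Fid}).
The left side gives
$$
\langle\Omega|1\ot F(X')\ot\rho X|\Omega\rangle
=\langle\Omega|\rho^{-1}\ot\rho^{-1}F(X')\ot X|\Omega\rangle,
$$
which is the left side of (\ref{Fid}), by (\ref{efromY}).

A rescaling makes the cyclic symmetry visible. Put $t=\rho^{1/3}$ and
$$
c_{ijk}=(\lambda_k/\lambda_i)^{1/3}\Omega_{ijk},\qquad
\tau(X,X',Z)=\langle c|X\ot X'\ot Z|c\rangle .
$$
By (\ref{cyc}), $c_{jki}=\gamma_ic_{ijk}$, so $\tau$ is cyclically
symmetric on $\cA$. On three eigenspaces of $t$ it vanishes unless the
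product of the eigenvalues is $1$; we call this the selection rule. The
positive maps $f(X)=t^{-1}F(tX)$ and $g(X)=tG(t^{-1}X)$ obey
\begin{equation}\label{adj}
\Tr\big(Xf(X')\big)=\Tr\big(X'g(X)\big)=\tau(X,X',1).
\end{equation}
In terms of them, (\ref{Fid}) and its mirror image read
\begin{gather}
\Tr\big(t^{-2}f(X)\big)=Q\Tr(tX),\qquad
\Tr\big(t^{2}g(X)\big)=Q\Tr(t^{-1}X),\label{first}\\
\Tr\big(t^{-1}f(X)f(X')\big)=\Tr(tX)\Tr(tX')+\Tr(t^{-1}XX'),\label{Sf}\\
\Tr\big(t\,g(X)g(X')\big)=\Tr(t^{-1}X)\Tr(t^{-1}X')+\Tr(tXX').\label{Sg}
\end{gather}

\medskip
{\bf (c)} {\it Let $z$ be a basis vector with $\rho z=\lambda z$ and
$e(z\ot z)=0$. Then $q^{-2}\le\lambda\le q^2$. If $\lambda=q^{\pm2}$,
then $e$ belongs to class {\rm (v)}.}

Let $P=|z\rangle\langle z|$ and $V'=z^\perp$. The positive operator
$F(P)$ annihilates $z$. Apply the Cauchy-Schwarz inequality to $F(P)$ and
$1-P$, with weight $\rho^{-1}$. By (\ref{Fid}),
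$$ Q^2\le(D-\lambda^{-1})(1+\lambda^{-1}), $$
which is the same as $\lambda+\lambda^{-1}\le q^2+q^{-2}$.

If equality holds, then $F(P)=\varepsilon(1-P)$ with
$\varepsilon=\lambda^{-1/2}$. The mirror argument gives
$G(P)=\varepsilon^{-1}(1-P)$. The trace of $e$ over $V'\ot V'$ is
therefore $nQ-(n-1)Q=Q$. The column of $C'$ labelled by $z$ is a nonzero
vector $\phi$ in the range of $e$. It lies in $V'\ot V'$, since
$\Omega_{zzk}=0$ and hence $\Omega_{zkz}=0$ by (\ref{cyc}). Normalize it
to $\|\phi\|^2=Q$. Then $e-|\phi\rangle\langle\phi|$ is positive and has
zero trace over $V'\ot V'$, so it annihilates $V'\ot V'$. What remains of
$e$ acts on $(V'\ot z)\oplus(z\ot V')$ and has diagonal blocks
$\varepsilon$ and $\varepsilon^{-1}$. Call its off-diagonal block $-S$.
Then $e^2=Qe$ gives $S^+S=1$. Thus $e$ has the form (\ref{JW}), and
(\ref{Phi}) follows as shown in (v).

\medskip
We must now produce such a vector $z$. Let $t_1>t_3$ be the largest and
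smallest eigenvalues of $t$, with eigenspaces $U,W$ of dimensions
$d_1,d_3$. Put $t_2=(t_1t_3)^{-1}$ and $M=\ker(t-t_2)$, and write
$P_U,P_M,P_W$ for the projectors. Every basis vector occurs in $\Omega$,
since $\rho$ is invertible. The selection rule thus gives
$t_1\ge t_2\ge t_3$. It also shows that $e$ annihilates $U\ot U$ if
$t_1>t_2$, and $W\ot W$ if $t_2>t_3$.

If $X$ is supported on $U$, then $f(X)$ and $g(X)$ are supported where
$t\le t_2$. If $X'$ is supported on $W$, then $f(X')$ and $g(X')$ are
supported where $t\ge t_2$. They overlap only on $M$, so (\ref{Sf}) and
(\ref{Sg}) give
\begin{equation}\label{exact}
\Tr\big(f(X)f(X')\big)=\Tr\big(g(X)g(X')\big)=\Tr X\,\Tr X' .
\end{equation}

\medskip
{\bf (d)} {\it The case $t_1=t_2$.} The case $t_2=t_3$ is its mirror
image. Put $\mu=t_1^3>1$, so that $t_3^3=\mu^{-2}$. The operators
$\sigma=f(P_W)$ and $\sigma'=g(P_W)$ are supported on $U$. By cyclicity,
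$P_Uf(P_U)=\sigma'$ and $\Tr(P_Wf(P_U))=\Tr\sigma'$. Equations
(\ref{first})--(\ref{exact}) give
\begin{gather*}
\Tr\sigma=\Tr\sigma'=Qd_3,\qquad \Tr\sigma\sigma'=d_1d_3,\\
\Tr\sigma^2=\mu^{-1}d_3^2+\mu d_3,\qquad
\Tr\sigma'^2=\mu d_3^2+\mu^{-1}d_3 .
\end{gather*}
Keeping only the contributions of $U$ and $W$ to $\Tr(t^{-2}f(P_U))$ in
(\ref{first}), we find $d_1\ge(\mu+\mu^{-1})d_3$. Together with the
Cauchy-Schwarz inequality for $\sigma,\sigma'$, this yields
$$
(\mu+\mu^{-1})^2d_3^2\le d_1^2\le(\mu^{-1}d_3+\mu)(\mu d_3+\mu^{-1}).
$$
Hence $d_3=1$ and $d_1=\mu+\mu^{-1}=\Tr\sigma^2$. Now
$Q^2=(\Tr\sigma)^2\le d_1\Tr\sigma^2=d_1^2$, so $\mu\ge q$. The basis
vector spanning $W$ thus has $\lambda=\mu^{-2}\le q^{-2}$. By (c),
equality holds and $e$ belongs to class (v).

\medskip
{\bf (e)} {\it The case $t_1>t_2>t_3$.} Let $X\ge0$ be supported on $U$
and $Z\ge0$ on $M$. Dropping nonnegative terms from (\ref{Sf}) gives
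\begin{equation}\label{ineq}
\Tr\big(P_Wf(X)f(Z)\big)\le\Tr X\,\Tr Z .
\end{equation}
The same holds with $g$ in place of $f$, and with $U,W$ interchanged. Put
\begin{align*}
\sigma_+&=P_Mg(P_U)=P_Mf(P_W), & \alpha&=\Tr\sigma_+=\tau(P_U,P_M,P_W),\\
\sigma_-&=P_Mf(P_U)=P_Mg(P_W), & \beta&=\Tr\sigma_-=\tau(P_W,P_M,P_U).
\end{align*}
By (\ref{exact}), $\Tr\sigma_+\sigma_-=d_1d_3$, so $\alpha,\beta>0$. Let
$c_+$ and $c_-$ be the components of $c$ in $U\ot M\ot W$ and
$W\ot M\ot U$. Their one-site density matrices lie in $\cA$. We first
show that these are all multiples of projectors.

In (\ref{ineq}) take $Z=\sigma_+$, and write $X'=P_Wf(X)$. By (\ref{adj})
and (\ref{exact}), the left side equals
$\Tr(g(P_U)g(X'))=d_1\Tr X'$. Therefore
$$ d_1\,\tau(X,P_M,P_W)\le\alpha\Tr X . $$
Equality holds for $X=P_U$. Applying the inequality to $X$ and to
$P_U-X$, for $0\le X\le P_U$, shows that equality always holds. So the
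density matrix of $c_+$ on $U$ is scalar. The other three versions of
(\ref{ineq}) give the same conclusion for $c_+$ on $W$, and for $c_-$ on
$U$ and on $W$.

In particular $P_Wf(P_U)=(\alpha/d_3)P_W$. Then (\ref{ineq}) with $X=P_U$
says that $\sigma_-\le d_1d_3/\alpha$. Since
$\Tr\sigma_+\sigma_-=d_1d_3$, we get $\sigma_-=d_1d_3/\alpha$ on the
support of $\sigma_+$. Likewise $\sigma_+=d_1d_3/\beta$ on the support of
$\sigma_-$. Thus $\sigma_\pm$ have a common support $V_2\subset M$ and
are scalar on it. With $d_2=\dim V_2$, taking the trace gives
$\alpha\beta=d_1d_2d_3$.

Write $V_1=U$, $V_3=W$, and let $P_i$ project onto $V_i$. The vector
$c_+\in V_1\ot V_2\ot V_3$ has invertible density matrices on all three
factors, so $d_i\le d_jd_k$ whenever $\{i,j,k\}=\{1,2,3\}$. For a cyclic
permutation $(i,j,k)$ of $(1,2,3)$ we have shown that
$$
g(P_i)=\frac{\alpha}{d_j}P_j+\frac{\beta}{d_k}P_k+\cdots,\qquad
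f(P_i)=\frac{\beta}{d_j}P_j+\frac{\alpha}{d_k}P_k+\cdots,
$$
where the omitted terms are supported on $(V_j\oplus V_k)^\perp$.
Equation (\ref{Sg}) with $X=X'=P_i$ gives
\begin{equation}\label{second}
t_j\frac{\alpha^2}{d_j}+t_k\frac{\beta^2}{d_k}
\le\frac{d_i^2}{t_i^2}+t_id_i ,
\end{equation}
with equality only if the omitted term in $g(P_i)$ vanishes.

Put $s=\sqrt{\alpha/\beta}$, and $\xi_j=s^2t_i/t_k$ for cyclic $(i,j,k)$.
Multiplied by $t_i^2/d_i$, inequality (\ref{second}) becomes
$d_k\xi_j+d_j\xi_k^{-1}\le d_i+\xi_j\xi_k^{-1}$, that is,
\begin{equation}\label{hex}
(\xi_j-d_j)(\xi_k^{-1}-d_k)\ \ge\ d_jd_k-d_i\ \ge\ 0 .
\end{equation}
Equation (\ref{Sf}) gives the same with $s$ and $t$ inverted, which
inverts every $\xi$. So (\ref{hex}) holds for all six orderings of
$i,j,k$.

Suppose that none of the six numbers $\xi_j^{\pm1}-d_j$ vanishes. The
inequalities (\ref{hex}) link them in a single cycle, so they all have
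the same sign. As $\xi_j$ and $\xi_j^{-1}$ cannot both exceed $1$, all
six are negative, and every $d_j\ge2$. Multiply (\ref{hex}) by the
inequality with $j,k$ interchanged, and use
$(d_j-\xi_j)(d_j-\xi_j^{-1})\le(d_j-1)^2$. The result is
$(d_j-1)(d_k-1)\ge d_jd_k-d_i$, or $d_i\ge d_j+d_k-1$. This is false when
$d_i$ is the smallest of the three dimensions.

Hence $\xi_j=d_j$ or $\xi_j^{-1}=d_j$ for some $j$. Choose $i,k$ so that
$(i,j,k)$ is cyclic. Then (\ref{hex}) gives $d_jd_k=d_i$ and
$d_jd_i=d_k$. It follows that
$$ d_j=\xi_j=1,\qquad d_i=d_k,\qquad \alpha=sd_i,\qquad\beta=d_i/s . $$
Now (\ref{second}) is an equality, so $g(P_i)$ has no omitted term, and
(\ref{first}) reads $t_j^2\alpha+t_k^2\beta=Qd_i/t_i$. With
$\theta=st_it_j^2$ this is $\theta+\theta^{-1}=Q$. Since $\xi_j=1$ means
$s^2=t_k/t_i$, we find
$$ t_j^3=\theta^2=q^{\pm2}. $$
Therefore $t_1^3\ge q^2$ or $t_3^3\le q^{-2}$. Applying (c) to a basis
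vector of $U$ or of $W$ shows that $e$ belongs to class (v). The two
cases of the theorem exclude each other, because $Q^2-1>Q+1$ for $Q>2$.
This completes the proof.

\medskip
The algebras of class (vi) cannot be glued from smaller ones. Such a
gluing would split $V=V'\oplus V''$ orthogonally, with diagonal blocks
$\varepsilon$ and $\varepsilon^{-1}$ of $e$ on $V'\ot V''$ and
$V''\ot V'$. But $\Tr_1e=\Tr_2e$ forces these two blocks to have equal
traces. Nor do number operators for the individual modes exist. They
would assign definite occupation numbers to the unique three-particle
state, which would then involve at most three modes, whereas $\rho$ is
invertible. Class (vi) therefore realizes the possibility raised at the
end of \cite{MMP}. Step (\ref{JW}) with $S=1$ extends it by any number of
bosonic and fermionic modes.

The results can also be read in terms of quantum groups. A unitary fiber
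functor on the representation category of $SU_q(3)$ gives a solution of
rank three. By the theorem, its R-matrix is in class (v) unless $n$
equals the quantum dimension $D$, which is the case of Kac type. In the
other direction, Pinzari \cite{Pin} characterizes this category by the
relations between its Hecke symmetry and its determinant. In our
normalization these are $Y=|\Omega\rangle\langle\Omega|$,
$\|\Omega\|^2=QD$, $K=1$ and
$$T_1T_2T_3(\Omega\ot x)=-\kappa\,x\ot\Omega .$$
Class (vi) has $K=1$, because (\ref{omega}) is cyclic. The last relation
then holds too: its left side lies in $V\ot\Omega$ by the braid relation,
and $N=0$ gives $Y_2T_1T_2T_3Y_1=-\kappa D\,Y_2Y_1$. Tannaka-Krein
duality thus gives a compact quantum group of Kac type that is monoidally
equivalent to $SU_q(3)$. Arano \cite{Ara} proved central property (T) for
the dual of $SU_q(3)$. This property depends only on the representation
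category, and it coincides with property (T) in the Kac case
\cite{Ara,PV}. So each solution of class (vi) yields an infinite discrete
quantum group with property (T). Examples of a different origin were
given in \cite{VV}.

Finally, two questions are left open. We have not classified the
solutions with $n=q^2+1+q^{-2}$. By (\ref{SIC}), that problem contains
the determination of all SIC fiducials in infinitely many dimensions. We
also do not know whether a similar alternative holds in rank four and
higher.

\end{document}
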